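# A short proof of the Bianchini–Modena quadratic interaction estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Modena proved that, for front tracking solutions of a triangular system of conservation laws, the total change of speed of the waves is quadratic in the total variation of the data. We prove their theorem, with smaller constants, from one identity for chords and a count of pairs of waves. No interaction functional is constructed. An independent last section shows that the estimate even holds for each wave separately.

## 1. Setting and results

In Riemann coordinates, the system $u_t+\tilde f(u,v)_x=0$, $v_t-v_x=0$ reads
$$w_t+f_w(w,v)\,w_x=0,\qquad v_t-v_x=0 .$$
We use the front tracking scheme of [5, §3]. Let $f\in C^3(\mathbb R^2)$, and assume that
$$M=\|f_{ww}\|_\infty,\qquad K=\|f_{wv}\|_\infty,\qquad N=\|f_{wwv}\|_\infty$$
are finite. Fix a grid $\varepsilon\mathbb Z$. The discretized initial data have finitely many jumps and take grid values in a rectangle on which $f_w>-1$. Let $W$ and $V$ be the total variations of $w(0,\cdot)$ and $v(0,\cdot)$. We write
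$$g[a,b]=\frac{g(b)-g(a)}{b-a}.$$

**Fronts.** The jumps of $v$ travel with speed $-1$. A *front* is a travelling jump of $w$, positive or negative, and we denote it by the interval $[a,b]$ of states that it spans. Its *flux* is $g=f(\cdot,v)$, with the value of $v$ immediately to its right. Its speed is $g[a,b]>-1$.

A positive jump of $w$ spanning $[a,b]$ is resolved by the lower convex envelope of the points $(k,g(k))$, $k\in[a,b]\cap\varepsilon\mathbb Z$. Each maximal segment of the envelope gives one outgoing front. For a negative jump one uses the upper concave envelope.

**Collisions.** As in [5], collisions occur at times $0<t_1<\dots<t_J$, exactly two discontinuities meet at each of these times, and $t_0=0$. There are three kinds.

* *Merger* (called "interaction" in [5]). Fronts $[a,m]$ and $[m,b]$ of the same sign meet. If they are positive, then $g[a,m]\ge g[m,b]$, so their chords lie above the chord over $[a,b]$. Hence the single front $[a,b]$ comes out. The negative case is symmetric.
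* *Cancellation.* Fronts of opposite signs meet. Their common part is deleted from both, and what remains of the stronger one is resolved into fronts.
* *Crossing.* A front crosses a jump of $v$ of size $\delta_j$. Its flux changes from $g$ to some $\hat g$, and it is resolved into fronts again. Here
$$\|(\hat g-g)'\|_\infty\le K\delta_j,\qquad \|(\hat g-g)''\|_\infty\le N\delta_j .$$

Put $\delta_j=0$ if $t_j$ is not a crossing.

In [5], speeds may be slightly perturbed to make the collisions binary. This is harmless, because we use only the order of the collisions. If a perturbation lets two diverging fronts of the same sign meet, they come out unchanged and the event can be ignored.

**Waves.** A front carries one *wave*, of its own sign, for each grid cell in its interval. A wave keeps its cell through all collisions, until it is deleted in a cancellation. This is the enumeration of waves of [5]. There are $W/\varepsilon$ waves, and each crosses each jump of $v$ at most once.

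Let $\mathcal W_j$ be the set of waves present just after $t_j$, and let $\sigma_j(s)$ be the speed of the front then carrying $s$. Put
$$S_j=\varepsilon\sum_{s\in\mathcal W_j}|\sigma_j(s)-\sigma_{j-1}(s)| .$$

**Theorem 1.**
$$\sum_{j=1}^J S_j\le \tfrac12\,(M+NV)\,W^2+KVW .$$

The main theorem of [5] bounds the same sum, for compactly supported data, by
$$(3M+12\log 2\;NV)\,W^2+KVW. \tag{1}$$
It is stated with the variations of the data before discretization, which are at least $W$ and $V$. So Theorem 1 contains it.

### Previous work

Estimates of this kind are used for the convergence rate of the Glimm scheme with non-convex flux [1]. The difficulty is that fronts can split, so the same waves may merge many times. Bianchini and Modena proved the estimate for scalar laws [4], for the present system [5], and for general systems [6]. A shorter scalar proof is in [7, Theorem 3.6].

The proof in [5] constructs a functional from the history of all separated pairs of waves. It needs an effective flux, a recursively refined partition for each pair, and a tree decomposition of each merger. Modena [10] constructed a functional that depends instead on the future meetings of the pairs.

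The simplest approach known to me is that of Baitenov and Modena [2, 3]. They define the *cost* of a jump as a supremum, over all finite ordered sequences of mergers, of a sum of heights of the flux above convex envelopes. They then prove four properties of this supremum, collected in [3, §2]:

* a quadratic bound;
* upper and lower additivity estimates;
* a decomposition over the gaps between the flux and its envelope;
* stability under changes of the flux and the interval.

This gives a functional that is local in time and extends to general systems. The present paper aims at neither feature.

### What is new

We follow the height of each *actual* merger forward in time, keeping only those of its pairs of waves that have stayed together. These pairs lie in one front, so they see one flux and are described by three numbers. The key observation is that splitting the front can only raise this height. Thus we need no functional, no optimization over merger sequences, and no information about separated waves.

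Counting pairs goes back to Glimm [8], and wave tracing to Liu [9]. The use of the common history of a pair comes from [4, 5]. Heights are also the building block of [2].

Sections 2 and 3 are the complete proof of Theorem 1 and use no result from these papers. Section 4 proves the following supplement, which to my knowledge is new.

**Theorem 2.** For every wave $s$,
$$\sum_{j\ge1:\ s\in\mathcal W_j}|\sigma_j(s)-\sigma_{j-1}(s)|\le \tfrac12\,(5M+3NV)\,W+KV .$$

Multiplying by $\varepsilon$ and summing over $s$ again gives a bound no larger than (1).

## 2. Chords

All states below are grid points. Replacing $g$ by $-g$ exchanges convex and concave envelopes. Replacing $g(w)$ by $g(-w)$ exchanges the two ends of an interval. Both operations only reverse the signs of slopes. In each computation we may therefore assume that the front under study is positive, and that a cancellation deletes its upper end.

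For $l<m<r$, the *height* of $g$ at $m$ above its chord over $[l,r]$ is
$$h_g(l,m,r)=g(m)-\frac{r-m}{r-l}\,g(l)-\frac{m-l}{r-l}\,g(r).$$
It is linear in $g$ and may be negative. The error formula for linear interpolation gives
$$2\,|h_g(l,m,r)|\le\|g''\|_\infty\,(m-l)(r-m). \tag{2}$$

For $l<m<c<r$ we have
$$h_g(l,m,r)-h_g(l,m,c)=\frac{m-l}{c-l}\;h_g(l,c,r). \tag{3}$$
Indeed, the chord over $[l,c]$ minus the chord over $[l,r]$ is affine, vanishes at $l$, and equals $h_g(l,c,r)$ at $c$. Its value at $m$ is the left side of (3).

Now let $[p,q]$ be an outgoing front of a positive jump $[a,b]$ with flux $g$. The line through $(p,g(p))$ and $(q,g(q))$ lies on or below $g$ at all grid points of $[a,b]$. Hence
$$h_g(l,c,r)\le0\qquad\text{if } c\in\{p,q\}\text{ and } a\le l<c<r\le b, \tag{4}$$
$$g[a,q]\le g[p,q]\le g[p,b]. \tag{5}$$
If $[a,b]$ is itself a positive front, then $g$ lies on or above its chord at all grid points of $[a,b]$. Hence
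$$g[p,b]\le g[a,b]\le g[a,q]\qquad\text{for all } a\le p<q\le b. \tag{6}$$

## 3. Proof of Theorem 1

Give each unordered pair of distinct waves the weight $\varepsilon^2$, and write $|Z|$ for the weight of a set $Z$ of pairs. Let $E$ be the total weight of the pairs of equal sign, and $O$ that of the pairs of opposite sign. Then $E+O\le W^2/2$.

### Crossings contribute at most $KVW$

Suppose a wave passes from the front $[a,b]$ with flux $g$ to the front $[p,q]$ with flux $\hat g$. By (5) for $\hat g$ and (6) for $g$,
$$(\hat g-g)[a,q]\le \hat g[p,q]-g[a,b]\le(\hat g-g)[p,b].$$
So its speed changes by at most $K\delta_j$. For each wave these changes add up to at most $KV$.

### Cancellations contribute at most $\frac12MO$

If the two fronts have equal strength, then $S_j=0$. Otherwise, let the stronger front $[a,b]$ be reduced to $[a,c]$. By (5) on $[a,c]$ and (6) on $[a,b]$, each outgoing front $[p,q]$ satisfies
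$$g[p,q]\ge g[a,q]\ge g[a,b].$$
All the speed changes thus have the same sign, and by (2),
$$S_j=g(c)-g(a)-(c-a)\,g[a,b]=h_g(a,c,b)\le\tfrac12M\,(c-a)(b-c).$$
Here $(c-a)(b-c)$ is the weight of the pairs formed by a surviving wave of the stronger front and a wave of the weaker one. These pairs have opposite signs. None is counted twice, since the weaker front is deleted.

### Mergers contribute at most $(M+NV)E$

Fix a merger of $[a,m]$ and $[m,b]$ at time $t_i$. Then
$$S_i=(m-a)\big(g[a,m]-g[a,b]\big)+(b-m)\big(g[a,b]-g[m,b]\big)=2h_g(a,m,b).$$

For $j\ge i$, let $Z^i_j$ be the set of pairs, with one wave from each of the two merging fronts, that share a front just after every one of the times $t_i,\dots,t_j$.

We check below, by induction on $j$, that $Z^i_j$ is either empty or a *rectangle*. This means that it consists of all the pairs in one front with one cell in $[l,m]$ and the other in $[m,r]$, for some $l<m<r$. Its weight is then $(m-l)(r-m)$, and we put
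$$H_j=2h_g(l,m,r),$$
where $g$ is now the current flux of that front. For the empty set we put $H_j=0$. Initially $(l,r)=(a,b)$ and $H_i=S_i$.

Suppose $Z^i_{j-1}$ is a rectangle. If its front takes no part in the collision at $t_j$, or merges with another front, then the rectangle and $H$ do not change. A crossing consists of operation (a) below followed by (c). A cancellation consists of (b) followed by (c).

**(a) Changing the flux.** By (2) applied to $\hat g-g$, the number $H$ drops by at most $N\delta_j|Z^i_{j-1}|$.

**(b) Deleting the waves above a state $c$.**

* If $c\ge r$, nothing changes.
* If $m<c<r$, then $r$ is replaced by $c$. By (3) and (2), $H$ drops by at most $M(m-l)(r-c)$.
* If $c\le m$, the rectangle becomes empty. By (2), $H$ drops by at most $M(m-l)(r-m)$.

In each case, $H$ drops by at most $M$ times the weight of the pairs that lose a member.

**(c) Resolving the jump into fronts.** We claim that $H$ does not drop. We may assume that the rectangle is still nonempty.

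If $m$ is an endpoint of an outgoing front, all the pairs are separated and $H$ becomes $0$. Before this, $H\le0$ by (4).

Otherwise $m$ is interior to an outgoing front $[p,q]$. The pairs that stay together form the rectangle with endpoints $\max(l,p)$ and $\min(r,q)$. If $q<r$, then (3) and (4) give
$$h_g(l,m,r)\le h_g(l,m,q).$$
By symmetry, if $l<p$, then replacing $l$ by $p$ afterwards does not lower the height either. This proves the claim and completes the induction.

**Counting.** Let $X^i_j$ be the set of pairs in $Z^i_{j-1}$ that cross a jump of $v$ at $t_j$. Let $Y^i_j$ be the set of pairs in $Z^i_{j-1}$ that lose a member at $t_j$. Add up the drops of $H$, and use $H_J\le M|Z^i_J|$, which follows from (2). This gives
$$S_i\le N\sum_{j>i}\delta_j\,|X^i_j|+M\Big(\sum_{j>i}|Y^i_j|+|Z^i_J|\Big). \tag{7}$$

For fixed $j$, the sets $Z^i_j$ of different mergers are disjoint: if a pair belongs to $Z^i_j$, then $t_i$ is the last time up to $t_j$ at which its two waves were joined.

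Now sum (7) over all mergers, and consider what one pair contributes to the right side. It is counted at most once for each jump of $v$, so it contributes at most $NV\varepsilon^2$ to the terms with $N$. It is counted at most once in the terms with $M$, either when it first loses a member or at the final time. Only pairs of equal sign occur. Therefore
$$\sum_{\text{mergers}}S_i\le(M+NV)\,E .$$

Adding the three contributions, we obtain
$$\sum_{j=1}^JS_j\le(M+NV)E+\tfrac12MO+KVW\le\tfrac12(M+NV)W^2+KVW.\qquad\blacksquare$$

**Remark on the constants.** For compactly supported data, as in [5], half of the waves have each sign. Then $E\le W^2/4$ and $O=W^2/4$, and the proof gives
$$\big(\tfrac38M+\tfrac14NV\big)W^2+KVW .$$

For general data, the coefficient $\frac12$ of $MW^2$ agrees with the scalar bound of [2] and cannot be lowered. To see this, take $f=-w^2/2$ and $v=0$. Let $w$ rise from $0$ to $W=n\varepsilon<1$ in $n$ steps in generic position. Every pair merges exactly once and (2) is an equality, so $\sum_jS_j=\frac12W^2(1-1/n)$.

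## 4. Supplement: proof of Theorem 2

This section is not needed for Theorem 1. We will use that
$$g[l,r]=\int_0^1g'\big((1-\theta)l+\theta r\big)\,d\theta$$
is Lipschitz in each endpoint, with constant $\frac12\|g''\|_\infty$.

Fix a positive wave $s$. A *chain* is a sequence of grid intervals $[l_0,r_0]\subseteq\dots\subseteq[l_n,r_n]$ that starts with the cell of $s$ and moves at most one endpoint at each step. For a flux $g$, put
$$U=\sum_{k=1}^n\big(g[l_k,r_k]-g[l_{k-1},r_k]\big),\qquad D=\sum_{k=1}^n\big(g[l_k,r_{k-1}]-g[l_k,r_k]\big),\qquad P=U+D .$$
The quantity $P$ is linear in $g$ and vanishes for affine $g$. It is invariant under the reflection $w\mapsto-w$, which exchanges $U$ and $D$. Moreover,
$$U-D=g[l_n,r_n]-g[l_0,r_0],\qquad |P|\le\tfrac12\|g''\|_\infty(r_n-l_n). \tag{8}$$
To *restrict* a chain to an interval containing the cell of $s$, intersect all its members with that interval.

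**Lemma.** Consider a chain that ends with $[a,b]$.

1. Restricting it to $[a,c]\subseteq[a,b]$ lowers $P$ by at most $\frac32\|g''\|_\infty(b-c)$.
2. If $[p,q]$ is the outgoing front of the jump $[a,b]$ that carries $s$, then restricting the chain to $[p,q]$ lowers $P$ by at most $2\big(g[p,b]-g[a,q]\big)$.

*Proof.* Put $\rho_k=\max(r_k,c)$, so that $\rho_0=c$ and $\rho_n=b$. By (8), $P=2D+g[a,b]-g[l_0,r_0]$. Hence restriction to $[a,c]$ lowers $P$ by exactly
$$2\sum_{k=1}^n\big(g[l_k,\rho_{k-1}]-g[l_k,\rho_k]\big)+g[a,b]-g[a,c]. \tag{9}$$
The Lipschitz bound gives part 1.

For part 2, subtract an affine function so that $g(p)=g(q)=0$ and $g\ge0$ at the grid points of $[a,b]$. Take $c=q$. Since $g(l_k)\ge0$ and $g(\rho_{k-1})\ge0$,
$$g[l_k,\rho_{k-1}]-g[l_k,\rho_k]\le\frac{g(\rho_{k-1})}{\rho_{k-1}-l_k}-\frac{g(\rho_k)}{\rho_k-l_k}\le\frac{g(\rho_{k-1})}{\rho_{k-1}-l_{k-1}}-\frac{g(\rho_k)}{\rho_k-l_k}.$$
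The right side telescopes and $g(\rho_0)=0$, so the sum in (9) is nonpositive. Thus restriction to $[a,q]$ lowers $P$ by at most $g[a,b]-g[a,q]$. By reflection, the further restriction to $[p,q]$ lowers it by at most $g[p,q]-g[a,q]$. Finally, both $g[a,b]$ and $g[p,q]=0$ are at most $g(b)/(b-p)=g[p,b]$. $\square$

We now maintain a chain that ends with the front carrying $s$, and evaluate $P$ with the flux of that front. Start with any such chain. By (8), $|P|\le\frac12MW$ as long as $s$ exists.

* **At a merger** involving $s$, append the new front. This raises $P$ by exactly $|\sigma_j(s)-\sigma_{j-1}(s)|$.

* **At a crossing**, change the flux to $\hat g$ and restrict the chain from $[a,b]$ to the new front $[p,q]$. By (8), the change of flux lowers $P$ by at most $\frac12N\delta_jW$. By (6),
$$\hat g[p,b]-\hat g[a,q]\le(\hat g-g)[p,b]-(\hat g-g)[a,q]\le\tfrac12N\delta_j\big((p-a)+(b-q)\big)\le\tfrac12N\delta_jW .$$
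By the lemma, $P$ drops by at most $\frac32N\delta_jW$ in all. The speed of $s$ changes by at most $K\delta_j$, as shown in Section 3.

* **At a cancellation** that $s$ survives, let $[a,b]$ be reduced to $[a,c]$, and put $d=b-c$. Restrict the chain to $[a,c]$, and then to the new front $[p,q]$. By (5) and (6),
$$g[p,b]\le g[a,b]\le g[a,q]\le g[p,q]\le g[p,c]\le g[p,b]+\tfrac12Md .$$
So the speed of $s$ changes by at most $\frac12Md$, and also $g[p,c]-g[a,q]\le\frac12Md$. By the lemma, $P$ drops by at most $\frac32Md+Md$.

The sizes $\delta_j$ of the jumps crossed by $s$ sum to at most $V$. The lengths $d$ sum to at most $W/2$, because each cancellation lowers the total variation of $w$ by $2d$. Hence the speed changes of $s$ at mergers sum to at most
$$MW+\tfrac32NVW+\tfrac54MW .$$
Its other speed changes sum to at most $KV+\frac14MW$. Adding these two bounds proves Theorem 2. $\blacksquare$
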